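\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Sparse General Wigner-type Matrices: The Optimal Scale of the Local Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a constant factor, the shortest interval length at which the bulk local law holds for general Wigner-type matrices with entries bounded by $K$, for every value of $K$. The length depends on a parameter $\Delta\asymp n/K^2$, which for a sparse Stochastic Block Model is essentially the smallest expected degree. It is $\sqrt{\log n}/n$ when $\Delta\ge\log n+\sqrt{\log n}$ and $e^{-\Delta}$ when $\Delta\le\log n-\log\log n$, and an explicit formula covers the window in between. For sparse matrices we also prove the lower half of the local law down to length $\log n/n$ when $\Delta$ is only a large constant.
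\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Stochastic Block Model}

In the Stochastic Block Model (SBM) \cite{HLL}, the vertex set $[n]$ is divided into classes, and edges appear independently with probabilities that depend only on the classes of their endpoints. The centered adjacency matrix has independent entries whose variances change from block to block. It is thus a general Wigner-type matrix, and its eigenvalue distribution is approximated by a density $\rho_n$ computed from the variances.

A local law states that, with high probability, $\rho_n$ predicts the number of eigenvalues in all short intervals at once. Two effects limit how short the intervals can be. Even a dense random matrix has bulk gaps of order $\sqrt{\log n}/n$ \cite{BAB,LLM}. In a sparse graph, every isolated vertex contributes an eigenvalue at $0$. We show that no other effect is stronger than these two, at any level of sparsity.

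\subsection{Local laws for Wigner-type matrices and sparse graph models}

For Wigner matrices, Erd\H{o}s, Schlein and Yau \cite{ESY} proved a local law at scale $\eta$ with failure probability $Ce^{-c\sqrt{n\eta}}$; see also \cite{CMS}. Vu and Wang \cite{VW} reached intervals of length $K^2\log n/n$ for entries bounded by $K$. Gaussian tail bounds at all scales are known for $\beta$-ensembles \cite{BMP}. For dense matrices with a general variance profile, Ajanki, Erd\H{o}s and Kr\"uger \cite{AEK1,AEK2} reached the length $n^{-1+\varepsilon}$.

Our starting point is the theorem of Dumitriu and Zhu \cite{DZ}. They proved the bulk local law for general Wigner-type matrices on intervals of length $CK^2\log n/n$, provided that $K=o(\sqrt{n/\log n})$. For an SBM with edge probabilities of order $p$, this means length $C\log n/(np)$ and $np\gg\log n$.

More is known for the Erd\H{o}s--R\'enyi graph $G(n,p)$. After \cite{TVW,EKYY}, He, Knowles and Marcozzi \cite{HKM} reached the length $n^{-1+(\log n)^{-1/2}}$ for $np\ge C\log n$. Alt, Ducatez and Knowles \cite{ADK1,ADK2} reached $n^{-1+\varepsilon}$ throughout the bulk for $np\ge(1+\varepsilon)\log n$. Recently, Henheik and Knowles \cite{HK} obtained the scale $\log n/n$, together with optimal error bounds and optimal delocalization, for $C(\log n)^2\le np\le n^{1-\varepsilon}$. Bourgade, Cipolloni, Henheik, Huang and Knowles \cite{BCHHK} proved a local law at every scale $\eta\gg1/n$ whenever $np\to\infty$. Their law holds in probability at a randomly chosen energy, so it does not control all intervals.

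\subsection{This paper}

We keep the model of \cite{DZ} and remove the restriction on $K$. Theorem \ref{main} gives the bulk local law on all intervals longer than a constant times
\begin{equation}\label{ell}
\ell_n:=\frac1n\left(\sqrt{\log n}+\frac{\log n}{\log\left(1+e^{\Delta}n^{-1}\log n\right)}\right),
\qquad \Delta:=\frac1{K^2}\min_i\sum_j s_{ij},
\end{equation}
where $(s_{ij})$ is the variance profile. Theorem \ref{sharp} shows that $\ell_n$ is the correct order for every $K$. In particular,
\[
\ell_n\asymp\begin{cases}
\sqrt{\log n}/n, & \Delta\ge\log n+\sqrt{\log n},\\
\log n/(n\log\log n), & \Delta=\log n,\\
e^{-\Delta}, & \Delta\le\log n-\log\log n.
\end{cases}
\]
The whole range treated in \cite{DZ} lies in the first case.

Below the connectivity threshold, the local law for an SBM can fail on short intervals only through an excess of eigenvalues. Indeed, Theorem \ref{lower} gives the lower bound on all bulk intervals of length $C\log n/n$, even when the expected degrees are large constants. As a by-product of the proofs, we remove the factor $K$ from the delocalization bound of \cite{DZ}.

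The proof avoids the usual union bound over rows, which is unavailable at these scales. If the local law fails at a given scale, then a positive fraction of the rows behave atypically. Given the rest of the matrix, a row is atypical with some small probability $\beta$. Deleting a row changes the averaged error by at most $1/(n\eta)$, so this gain can be used $cn\eta$ times, and the failure probability is at most $\beta^{cn\eta}$. This iteration is in the spirit of concentration by Stein's method \cite{Ch}.

Several ingredients come from earlier work. Allowing a small set of atypical rows is an idea of \cite{ADK1}. The descent in $\eta$ in \cite{BCHHK} also allows such rows and compares the matrix with its minors. The monotonicity of $\eta|G_{kk}|$ is used as in \cite{BKY}. The logarithmic gain in the concentration of sparse quadratic forms was exploited in \cite{HKM}, and our small ball estimate adapts the characteristic function method of Esseen and Hal\'asz \cite{Ha}.

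As in \cite{DZ}, we work in the bulk and with a fixed accuracy $\delta$. We do not obtain the entrywise estimates of \cite{AEK2,HKM,HK} or their rates of convergence.

\section{General Wigner-type Matrices}

Let $n\ge2$ and $c_0\in(0,1]$, and let $(s_{ij})$ be a symmetric array with $c_0\le s_{ij}\le1$. A general Wigner-type matrix is a real symmetric or complex Hermitian matrix $M_n=(\xi_{ij})$ whose entries $\xi_{ij}$, $i\le j$, are independent and satisfy
\[
\E\xi_{ij}=0,\quad \E|\xi_{ij}|^2=s_{ij}\quad(i\ne j),\qquad |\xi_{ij}|\le K\quad(\text{all }i,j).
\]
Here $K$ may depend on $n$ in any way, and the diagonal entries need not be centered. Put $W=W_n:=M_n/\sqrt n$ and $S:=(s_{ij}/n)$, and let $N_I$ be the number of eigenvalues of $W$ in $I$.

By \cite[Theorem 2.1]{AEK1}, for $z$ in the upper half plane $\mathbb H$ the equation
\begin{equation}\label{qve}
-\frac1{g_k(z)}=z+(Sg(z))_k,\qquad 1\le k\le n,
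\end{equation}
has a unique solution $g(z)\in\mathbb H^n$, and each $g_k$ is the Stieltjes transform of a probability measure on $[-2,2]$. The average $m_n:=\frac1n\sum_kg_k$ is the Stieltjes transform of a continuous density $\rho_n$ (see Lemma \ref{stab}).

\begin{definition}
An interval $I$ is an $\varepsilon$-bulk interval if $\rho_n\ge\varepsilon$ on $I$.
\end{definition}

Recall $\Delta$ and $\ell_n$ from \eqref{ell}.

\begin{theorem}[Local law in the bulk]\label{main}
For any $\varepsilon,\delta,C_1>0$ there is a constant $C_2=C_2(c_0,\varepsilon,\delta,C_1)$ with the following property. With probability at least $1-n^{-C_1}$, every $\varepsilon$-bulk interval $I$ with $|I|\ge C_2\ell_n$ satisfies
\begin{equation}\label{law}
\left|N_I-n\int_I\rho_n(x)\,dx\right|\le\delta n|I|.
\end{equation}
\end{theorem}

\begin{theorem}[Optimality of the interval length]\label{sharp}
There are absolute constants $c,C_1,n_0>0$ such that, for all $n\ge n_0$ and $1\le K\le\sqrt n$, some general Wigner-type matrix with $s_{ij}=1$ and entries bounded by $K$ has the following property. With probability at least $n^{-C_1}$, the estimate \eqref{law} with $\delta=1/4$ fails for a $\frac14$-bulk interval of length $c\ell_n$.
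\end{theorem}

The next result uses a condition which holds for sparse graphs:
\begin{equation}\label{atom}
\text{each $\xi_{ij}$, $i\ne j$, takes some fixed value with probability at least }1-e^{\Delta/2}/n.
\end{equation}

\begin{theorem}[Lower bound down to bounded degree]\label{lower}
For any $\varepsilon,\delta,C_1>0$ there are constants $\Delta_0(c_0,\varepsilon,\delta)$ and $C_2(c_0,\varepsilon,\delta,C_1)$ with the following property. If $\Delta\ge\Delta_0$ and \eqref{atom} holds, then with probability at least $1-n^{-C_1}$,
\[
N_I\ge n\int_I\rho_n(x)\,dx-\delta n|I|
\]
for every $\varepsilon$-bulk interval $I$ with $|I|\ge\frac{C_2}n\big(\sqrt{\log n}+\frac{\log n}{\sqrt\Delta}\big)$.
\end{theorem}

\begin{theorem}[Delocalization of eigenvectors in the bulk]\label{deloc}
For any $\varepsilon,C_1>0$ there is a constant $C_2=C_2(c_0,\varepsilon,C_1)$ with the following property. If $\Delta\ge C_2\log n$, then with probability at least $1-n^{-C_1}$, every unit eigenvector $u$ of $W$ whose eigenvalue $\lambda$ has $\rho_n(\lambda)\ge\varepsilon$ satisfies $\|u\|_\infty\le C_2\sqrt{\log n/n}$.
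\end{theorem}

\begin{remark}
Theorem \ref{sharp} concerns the class of matrices with a given $K$. The example is the Erd\H{o}s--R\'enyi graph when the second term of $\ell_n$ dominates, and a dense complex matrix otherwise. We do not prove that $\sqrt{\log n}/n$ is necessary for each individual matrix. We also do not know whether the term $\log n/\sqrt\Delta$ in Theorem \ref{lower} is needed.
\end{remark}

\subsection{Proof of Main Results}

The letters $c,C$ denote positive constants which may change from line to line. Unless stated otherwise, they depend only on $c_0,\varepsilon,\delta$. We write
\[
d:=n/K^2,\qquad \sigma:=\Delta/d\in[c_0,1],\qquad z=E+\ii\eta,\qquad L:=n\eta,\qquad G(z):=(W-z)^{-1}.
\]
Thus $|W_{ij}|\le d^{-1/2}$. For $v\in\mathbb C^n$ we put $\|v\|_1:=\frac1n\sum_k|v_k|$, and $\|v\|$ is the Euclidean norm. Define
\[
\Phi_0(\eta):=L\min\{L,\sqrt\Delta\},\qquad \Phi(\eta):=L\min\{L,\sqrt\Delta,\log(e^\Delta\eta)\}.
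\]
The core of the paper is the following tail bound.

\begin{prop}\label{res}
Suppose that $\Delta\ge C$ and $\rho_n(E)\ge\varepsilon$.
\begin{enumerate}
\item[(i)] If $\eta\ge Ce^{-\Delta}$, then $\PP\big(\frac1n\sum_k|G_{kk}(z)-g_k(z)|>\delta\big)\le Ce^{-c\Phi(\eta)}$.
\item[(ii)] If \eqref{atom} holds and $\eta>0$, then $\PP\big(\frac1n\sum_k\min\{|G_{kk}(z)-g_k(z)|,1\}>\delta\big)\le Ce^{-c\Phi_0(\eta)}$.
\end{enumerate}
\end{prop}

We also need two deterministic lemmas, proved in Section \ref{aux}. The first is a simple case of the stability theory of \cite{AEK1}. In it, $g^2$ is the diagonal matrix with entries $g_k^2$.

\begin{lemma}\label{stab}
The density $\rho_n$ exists, is at most $c_0^{-1/2}$, and has a modulus of continuity depending only on $c_0$. There are $C_*\ge1$ and $\alpha\in(0,1]$, depending only on $c_0$ and $\varepsilon$, such that if $\rho_n(E)\ge\varepsilon$, then for all $\eta>0$,
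\[
|g_k(z)|\le C_*,\qquad |g_k'(z)|\le C_*,\qquad \|v\|_1\le C_*\|(1-g^2S)v\|_1\quad(v\in\mathbb C^n),
\]
and $\im g_k(z)\ge2\alpha$ for $\eta\le1$.
\end{lemma}

\begin{lemma}\label{count}
For any $\delta,B>0$ there are $\delta'\in(0,1)$ and a finite set $\mathcal Z\subset\{\zeta:|\re\zeta|<\frac12,\ 0<\im\zeta<1\}$ with the following property. Let $\nu$ be a finite measure on $\mathbb R$, let $\varrho\in[0,B]$, and let $J$ be an interval with midpoint $E$ and length $\ell$. If
\[
\left|\frac1\pi\im\int\frac{d\nu(x)}{x-E-\ell\zeta}-\varrho\right|\le\delta'\quad\text{for all }\zeta\in\mathcal Z,
\]
then $|\nu(J)-\varrho\ell|\le\delta\ell$.
\end{lemma}

\subsubsection{Proof of Theorems \ref{main} and \ref{lower}}

Let $\Delta\ge C$, and let $J$ be a fixed $\varepsilon$-bulk interval of length $\ell$. We first show that
\begin{align}
\PP\Big(\Big|N_J-n\int_J\rho_n\Big|>\delta n\ell\Big)&\le Ce^{-c\Phi(\ell)}&&\text{if }\ell\ge Ce^{-\Delta},\label{one}\\
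\PP\Big(N_J<n\int_J\rho_n-\delta n\ell\Big)&\le Ce^{-c\Phi_0(\ell)}&&\text{if \eqref{atom} holds}.\label{two}
\end{align}
Since $\ell\le4$, by cutting $J$ into a fixed number of equal pieces we may assume that $\ell$ is below any given small constant. Let $E$ be the midpoint of $J$, let $\varrho_k:=\pi^{-1}\im g_k(E+\ii\ell)\le C_*$, and let $\varrho$ be the average of the $\varrho_k$. Take $\mathcal Z$ and $\delta'$ from Lemma \ref{count} with parameters $\delta/4$ and $C_*$. For small $\ell$, the bound on $g_k'$ gives $|\rho_n-\varrho|\le\delta/4$ on $J$, and
\[
|\pi^{-1}\im g_k(E+\ell\zeta)-\varrho_k|\le\delta'/2\qquad(\zeta\in\mathcal Z).
\]
Now \eqref{one} follows from Proposition \ref{res}(i) at the points $E+\ell\zeta$, with accuracy $\delta'/2$, and from Lemma \ref{count} for the empirical spectral measure.

For \eqref{two}, let $\nu_k$ be the probability measure with Stieltjes transform $G_{kk}$, so that $N_J=\sum_k\nu_k(J)$. Apply Proposition \ref{res}(ii) at the same points with accuracy $\delta''$. Outside the exceptional events, all but $2|\mathcal Z|\delta''n/\delta'$ indices $k$ satisfy $|G_{kk}-g_k|\le\delta'/2$ at all these points. For these $k$, Lemma \ref{count} gives $\nu_k(J)\ge(\varrho_k-\delta/4)\ell$. For the others we use $\nu_k(J)\ge0$. Taking $\delta''$ small proves \eqref{two}.

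We turn to Theorem \ref{main}. Put
\begin{equation}\label{mu}
\mu:=ne^{-\Delta},\qquad t_n:=\frac{\log n}\mu,\qquad x_n:=\frac{\log n}{\log(1+t_n)},
\end{equation}
so that $n\ell_n=\sqrt{\log n}+x_n$. Since $\log(1+t)\le t/\sqrt{1+t}$, we have $x_n\ge\mu\sqrt{1+t_n}$. In particular $\ell_n\ge e^{-\Delta}$. We may assume $C_2\ell_n\le4$, as otherwise there is nothing to prove. For large $C_2$ this forces $\Delta\ge C$.

Let $\ell:=C_3\ell_n$ with $C_3:=\delta_1C_2\ge1$, where $\delta_1$ is a small constant. Then $(n\ell)^2\ge C_3\log n$ and
\[
n\ell\log(e^\Delta\ell)\ge C_3x_n\log\sqrt{1+t_n}=\tfrac12C_3\log n.
\]
Also $n\ell\sqrt\Delta\ge\frac12C_3\log n$. This is clear if $\Delta\ge\frac12\log n$, and otherwise $n\ell\ge C_3\mu\ge C_3\sqrt n$. Hence $\Phi(\ell)\ge\frac12C_3\log n$.

Apply \eqref{one}, with $\varepsilon/2$ and $\delta/4$, to those intervals $[j\ell,(j+1)\ell)$, $j\in\mathbb Z$, which are $\varepsilon/2$-bulk. There are at most $5n$ of them, so for large $C_2$ the total failure probability is at most $n^{-C_1}$. Let $I$ be $\varepsilon$-bulk with $|I|\ge\ell/\delta_1$. Since $\ell\le4\delta_1$, Lemma \ref{stab} shows that all grid intervals meeting $I$ are $\varepsilon/2$-bulk when $\delta_1$ is small. At most two of them are not contained in $I$, and $\rho_n$ is bounded. Summing over these intervals gives \eqref{law} for small $\delta_1$.

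Theorem \ref{lower} follows in the same way from \eqref{two}, because $n\ell=C_3(\sqrt{\log n}+\log n/\sqrt\Delta)$ gives $\Phi_0(\ell)\ge C_3\log n$. \qed

\subsubsection{Proof of Proposition \ref{res}}

For $U\subset[n]$, let $W^U$ be the minor obtained by deleting the rows and columns in $U$. Let $G^U$ be its resolvent, extended by zeros to an $n\times n$ matrix. We write $Ui$ for $U\cup\{i\}$ and omit $U$ when it is empty. For $i\notin U$, Schur's formula reads
\begin{equation}\label{schur}
\frac1{G^U_{ii}}=W_{ii}-z-Y^U_i,\qquad Y^U_i:=\sum_{k,l\notin Ui}W_{ik}G^{Ui}_{kl}W_{li}.
\end{equation}
In particular $|G^U_{ii}|\le1/\im Y^U_i$. The Ward identity
\[
\sum_l|G^U_{kl}|^2=\sum_l|G^U_{lk}|^2=\im G^U_{kk}/\eta
\]
has two consequences. First, $|\partial_\eta G^U_{kk}|\le|G^U_{kk}|/\eta$, so $\eta|G^U_{kk}|$ is nondecreasing in $\eta$. Second, since $G^U_{kk}-G^{Ui}_{kk}=G^U_{ki}G^U_{ik}/G^U_{ii}$ for all $k\in[n]$,
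\begin{equation}\label{rank}
\frac1n\sum_{k=1}^n|G^U_{kk}-G^{Ui}_{kk}|\le\frac1{n\eta}.
\end{equation}

The next two lemmas, proved in Section \ref{aux}, describe a single row.

\begin{lemma}\label{small}
Let $\eta,\alpha\in(0,1]$, $0<\gamma\le1/90$ and $q:=\min\{d,\alpha\gamma^5n\eta\}$. If $\im G^{Ui}_{kk}(z)\ge\alpha$ for all but at most $\gamma c_0n$ indices $k\in[n]$, then
\[
\PP\big(\im Y^U_i(z)\le c_0\alpha\gamma^2\ \big|\ W^{Ui}\big)\le3e^{-(1-9\gamma)\sigma q}.
\]
\end{lemma}

\begin{lemma}\label{conc}
For $T\ge1$ and $\theta\in(0,1)$ there are $\kappa\in(0,1)$ and $C$, depending only on $T$ and $\theta$, with the following property. Let $r$ be an integer with $4\le r\le\kappa\min\{L,\sqrt d\}$. Let $R\in[2T,\infty]$, and suppose that each off-diagonal entry of $W$ takes some fixed value with probability at least $1-R/n$. Define
\[
\Gamma^U_k:=\max_{0\le j\le2r}|G^U_{kk}(E+2^j\ii\eta)|,\qquad \psi(x):=\min\{x,R\}\mathbf 1_{x>T},\qquad \omega_i:=\frac1n\sum_{k\ne i}\psi(\Gamma^i_k),
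\]
and $A:=\{k\ne i:\Gamma^i_k\le T\}$. Then
\[
\PP\Big(\Big|Y_i(z)-\sum_{k\in A}S_{ik}G^i_{kk}(z)\Big|>\theta\ \Big|\ W^i\Big)\le C(e^{-r}+\omega_i).
\]
\end{lemma}

\emph{Parameters.} Fix $E$ with $\rho_n(E)\ge\varepsilon$. Take $C_*,\alpha$ from Lemma \ref{stab}, and put
\[
\gamma_0:=1/90,\qquad T:=C_*+(c_0\alpha\gamma_0^2)^{-1}.
\]
Choose $a>0$ with $3a\le\delta$ and $5a\le\alpha\gamma_0c_0$, and small enough for Lemma \ref{det} below. Let $\theta:=a^2$, and let $\kappa$ be small enough for Lemmas \ref{conc} and \ref{tail}. Set $R:=\infty$ in case (i) and $R:=e^{\Delta/2}$ in case (ii), and define
\[
r:=\lfloor\kappa\min\{L,\sqrt d\}\rfloor,\qquad \beta(\eta):=e^{-r}+\min\{R,1/\eta\}e^{-\Delta}.
\]
The proposition is trivial for bounded $L$. We therefore assume that $L$, $\Delta$ and, in case (i), $e^\Delta\eta$ exceed a large constant, which is chosen last. Then $\beta(\eta)$ is as small as we wish. These assumptions persist when $\eta$ increases, and $\beta$ is nonincreasing.

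For $y>0$ abbreviate $G^U_k(y):=G^U_{kk}(E+\ii y)$ and $g_k(y):=g_k(E+\ii y)$. Let $v^U_k(y)$ be the point of the disc $\{|w|\le R\}$ closest to $G^U_k(y)-g_k(y)$, and put
\[
\Lambda^U(y):=\|v^U(y)\|_1,\qquad \bar\Lambda^U(y):=\sup_{y'\ge y}\Lambda^U(y').
\]
It suffices to prove that
\begin{equation}\label{goal}
\PP(\bar\Lambda(\eta)>3a)\le Ce^{-c\Phi(\eta)}\quad\text{in case (i)},\qquad
\PP(\bar\Lambda(\eta)>3a)\le Ce^{-c\Phi_0(\eta)}\quad\text{in case (ii)}.
\end{equation}

Call a height $\eta$ \emph{critical} if $R=\infty$ and $\eta<e^{-3\Delta/4}$. At critical heights we need finer information from the larger height $\eta_*:=e^{-\Delta/2}$. For this purpose define
\[
\Theta^U:=\frac1n\sum_k\min\Big\{\Big(|G^U_k(\eta_*)-g_k(\eta_*)|-\frac\alpha2\Big)_+,\frac\alpha2\Big\},\qquad \vartheta:=\frac{c_0\alpha}{4\Delta}.
\]
By \eqref{rank}, adding an index to $U$ changes each of $ny\Lambda^U(y)$, $ny\bar\Lambda^U(y)$ and $n\eta_*\Theta^U$ by at most $1$. We say that $W^U$ is \emph{good at height $\eta$} if $\bar\Lambda^U(\eta)\le5a$ and, when $\eta$ is critical, also $\Theta^U\le2\vartheta$.

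\begin{lemma}\label{tail}
If $W^{Ui}$ is good at height $\eta$, then for $y\ge\eta$ and $x\ge1$,
\begin{equation}\label{crude}
\PP\big(|G^U_i(y)|>Tx\ \big|\ W^{Ui}\big)\le3e^{-0.9\Delta}+3e^{-cxL},
\end{equation}
where $c=c_0\alpha\gamma_0^5$. Moreover, $\E[\psi(\Gamma^U_i)\mid W^{Ui}]\le C\beta(\eta)$.
\end{lemma}

\begin{proof}
If $|G^U_i(y)|>Tx$, then $|G^U_i(xy)|>T$ by monotonicity. This forces $xy<1$ and $\im Y^U_i<c_0\alpha\gamma_0^2$ at height $xy$. Since $\Lambda^{Ui}(xy)\le5a$, we have $\im G^{Ui}_k(xy)\ge\alpha$ for all but $\gamma_0c_0n$ indices $k$. Lemma \ref{small} with $\gamma=\gamma_0$ gives \eqref{crude}.

Let $t:=e^{0.8\Delta}$, and condition on $W^{Ui}$. By \eqref{crude} and a union bound over $2r+1$ heights,
\[
\E\min\{\psi(\Gamma^U_i),t\}\le\int_0^t\PP(\Gamma^U_i>\max\{u,T\})\,du\le Cr(e^{-0.1\Delta}+e^{-cL})\le Ce^{-r},
\]
provided $\kappa$ is small. If $\eta$ is not critical, then $\psi(\Gamma^U_i)\le\min\{R,1/\eta\}\le t$, and we are done.

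Suppose $\eta$ is critical and $\Gamma^U_i>t$. Then $|G^U_i(y)|>t$ for some $y\ge\eta\ge e^{-\Delta}$, and necessarily $y<1/t<\eta_*$. Monotonicity gives $|G^U_i(\eta_*)|\ge e^{0.3\Delta}$, so $\im Y^U_i\le c_0\alpha\Delta^{-2}$ at height $\eta_*$. Since $\Theta^{Ui}\le2\vartheta$, we have $\im G^{Ui}_k(\eta_*)\ge\alpha$ for all but $c_0n/\Delta$ indices. Apply Lemma \ref{small} with $\gamma=1/\Delta$. Here $q=d$, because $n\eta_*\ge e^{\Delta/4}$. We obtain $\PP(\Gamma^U_i>t)\le3e^{9-\Delta}$. As $\Gamma^U_i\le1/\eta$, this event contributes at most $Ce^{-\Delta}/\eta$ to the expectation.
\end{proof}

At height $\eta$, define the event that row $i$ is atypical, and a measure of the error it causes:
\[
\mathcal B_i:=\big\{|Y_i-(S(g+v^i))_i|>2\theta\big\},\qquad X_i:=\mathbf 1_{\mathcal B_i}+\psi(|G_{ii}|),\qquad \bar X:=\frac1n\sum_iX_i.
\]
The number $g_k+v^i_k$ equals $G^i_{kk}$ for $k\in A$ and vanishes for $k=i$. For all other $k$ its modulus is at most $2\psi(\Gamma^i_k)$. Hence $(S(g+v^i))_i$ differs from the sum in Lemma \ref{conc} by at most $2\omega_i$, and
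\begin{equation}\label{atyp}
\PP(\mathcal B_i\mid W^i)\le C(e^{-r}+\omega_i).
\end{equation}
When $2\omega_i>\theta$, this holds trivially.

\begin{lemma}\label{det}
Let $a$ be small enough in terms of $c_0$ and $\varepsilon$, and suppose that $\Lambda(\eta)\le4a$. Then $|G_{ii}-g_i|\le\alpha/2$ whenever $\mathcal B_i$ does not occur. If also $\Lambda(\eta)\ge a$, then $\bar X\ge ca$.
\end{lemma}

\begin{proof}
In this proof the constants depend only on $c_0$ and $\varepsilon$. By \eqref{qve} and \eqref{schur},
\[
G_{ii}=\frac{g_i}{1-g_iu_i},\qquad u_i:=Y_i-W_{ii}-(Sg)_i.
\]
If $\mathcal B_i$ does not occur, then \eqref{rank} gives
\[
|u_i-(Sv)_i|\le2\theta+L^{-1}+d^{-1/2}\le3a^2.
\]
Since $|(Sv)_i|\le4a$, we get $|G_{ii}-g_i|\le Ca\le\alpha/2$ and $|v_i-g_i^2(Sv)_i|\le Ca^2$. If $\mathcal B_i$ occurs, we use instead
\[
|v_i-g_i^2(Sv)_i|\le2T+2\psi(|G_{ii}|)+Ca\le CX_i.
\]
Lemma \ref{stab} now yields $\Lambda\le Ca^2+C\bar X$, which proves the last claim for small $a$.
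\end{proof}

The following lemma turns the estimates for one row into a much smaller probability.

\begin{lemma}\label{iter}
For $|U|\le2$, let $f^U$ be a real measurable function of $W^U$, with $|f^U-f^{Ui}|\le1$. Let $N,b>0$. Suppose that $W^U$ is good at height $\eta$ whenever $f^U\le N+2$, and that $\bar X\ge b$ whenever $f\le N$. Then there is a constant $C$ such that, if $C\beta(\eta)\le b$,
\[
\PP(f\le0)\le(C\beta(\eta)/b)^{N/4}.
\]
\end{lemma}

\begin{proof}
Write $\beta=\beta(\eta)$ and let $0\le t\le N$. For $k\ne i$ we have
\[
\{f\le t\}\subset\{f^i\le t+1\}\subset\{f^{ik}\le t+2\}\subset\{f\le t+4\}.
\]
The second event is determined by $W^i$ and the third by $W^{ik}$, and on these events the respective minors are good. By Lemma \ref{tail},
\begin{align*}
\E[\psi(|G_{ii}|);f\le t]&\le\E[\psi(\Gamma_i);f^i\le t+1]\le C\beta\,\PP(f\le t+4),\\
\E[\omega_i;f^i\le t+1]&\le\frac1n\sum_{k\ne i}\E[\psi(\Gamma^i_k);f^{ik}\le t+2]\le C\beta\,\PP(f\le t+4).
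\end{align*}
The second line and \eqref{atyp} give $\PP(\mathcal B_i,\,f\le t)\le C\beta\,\PP(f\le t+4)$. Averaging over $i$, we find
\[
b\,\PP(f\le t)\le\E[\bar X;f\le t]\le C\beta\,\PP(f\le t+4).
\]
Apply this for $t=0,4,\dots,4\lfloor N/4\rfloor$.
\end{proof}

We now prove \eqref{goal} in two steps. Let $\mathcal H$ be the event $\{\Theta\le\vartheta\}$ if $\eta$ is critical, and the whole probability space otherwise.

\emph{Step 1: the error on $\mathcal H$.} For $y\ge\eta$ put
\[
\mathcal E(y):=\{\Lambda(y)\ge2a,\ \bar\Lambda(y)\le3a\},\qquad
f^U:=ny\max\{2a-\Lambda^U(y),\ \bar\Lambda^U(y)-3a\}.
\]
If $y$ is critical, replace $f^U$ by its maximum with $n\eta_*(\Theta^U-\vartheta)$. In both cases $\mathcal E(y)\cap\mathcal H\subset\{f\le0\}$.

Take $N:=any$. If $f^U\le N+2$, then $\bar\Lambda^U(y)\le5a$, and for critical $y$ also $\Theta^U\le\vartheta+e^{-\Delta/4}\le2\vartheta$. If $f\le N$, then $a\le\Lambda(y)\le4a$, so $\bar X\ge ca$ at height $y$ by Lemma \ref{det}. Since $\beta(y)\le\beta(\eta)$ is small, Lemma \ref{iter} at height $y$ gives
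\[
\PP(\mathcal E(y)\cap\mathcal H)\le(C\beta(\eta))^{any/4}\le\beta(\eta)^{any/8}.
\]

The function $\Lambda$ is locally Lipschitz, tends to $0$ at infinity, and satisfies $|\Lambda'(y)|\le(\Lambda(y)+2T)/y$ almost everywhere. If $\bar\Lambda(\eta)>3a$, there is therefore a largest $y'>\eta$ with $\Lambda(y')=5a/2$. Let $y$ be the largest point of the grid $\{(1+a/(6T))^j\eta:j\ge0\}$ not exceeding $y'$. On $[y,y']$ the function $\Lambda$ stays in $[2a,3a]$, so $\mathcal E(y)$ occurs. Summing over the grid, we obtain
\begin{equation}\label{step}
\PP(\{\bar\Lambda(\eta)>3a\}\cap\mathcal H)\le C\beta(\eta)^{aL/8}.
\end{equation}
By the definition of $\beta$, the right side satisfies the bounds in \eqref{goal}. This proves \eqref{goal} when $\eta$ is not critical, and in particular in case (ii).

\emph{Step 2: the probability of $\mathcal H$.} Let $\eta$ be critical. The height $\eta_*$ is not critical, and we have $n\eta_*\ge e^{\Delta/4}L$ and $\beta(\eta_*)\le e^{-c\sqrt\Delta}$. Take
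\[
f^U:=n\eta_*\max\{\vartheta-\Theta^U,\ \bar\Lambda^U(\eta_*)-3a\},\qquad N:=n\eta_*\vartheta/2.
\]
Since $\vartheta\le a$, the minor $W^U$ is good at height $\eta_*$ when $f^U\le N+2$. If $f\le N$, then $\Lambda(\eta_*)\le4a$ and $\Theta\ge\vartheta/2$. By Lemma \ref{det} at height $\eta_*$, only atypical rows contribute to $\Theta$, so $\bar X\ge\vartheta/\alpha=c_0/(4\Delta)$. For large $\Delta$, Lemma \ref{iter} gives $\PP(f\le0)\le e^{-N/4}$. Together with \eqref{step} at height $\eta_*$, this yields
\[
\PP(\Theta>\vartheta)\le e^{-cn\eta_*/\Delta}+\PP(\bar\Lambda(\eta_*)>3a)\le Ce^{-cL\sqrt\Delta}.
\]
Adding this to \eqref{step} proves \eqref{goal}, and with it Proposition \ref{res}. \qed

\subsubsection{Proof of Theorem \ref{deloc}}

Use case (i) above with $\delta=1$ and $\eta=C_3\log n/n$. If $C_2$ and $C_3$ are large, then $\eta$ is not critical and $\Phi(\eta)\ge L=C_3\log n$. On the event $\bar\Lambda(\eta)\le3a$, every minor $W^k$ is good. So \eqref{goal} and \eqref{crude} give, for each $E$ with $\rho_n(E)\ge\varepsilon$,
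\[
\PP\Big(\max_k|G_{kk}(E+\ii\eta)|>T\Big)\le Cn(e^{-cL}+e^{-0.9\Delta}).
\]
Take a union bound over an $\eta$-net of $\{\rho_n\ge\varepsilon\}$ with at most $Cn$ points. If $u$ is a unit eigenvector with eigenvalue within $\eta$ of such a point $E$, then $|u(k)|^2\le2\eta\im G_{kk}(E+\ii\eta)\le2T\eta$. \qed

\subsubsection{Proof of Theorem \ref{sharp}}

All constants in this proof are absolute. Since $s_{ij}=1$, we have $\Delta=n/K^2$, and $\rho_n$ is the semicircle density, which lies in $(1/4,1/\pi]$ on $[-1,1]$. We use the notation \eqref{mu}.

Suppose first that $x_n\le\sqrt{\log n}$. Take uniformly distributed entries $\xi_{ij}=(\pm1\pm\ii)/\sqrt2$ for $i<j$ and $\xi_{ii}=\pm1$. By \cite[Corollary 2.7]{LLM}, the largest eigenvalue gap with left endpoint in $[-\frac12,\frac12]$, multiplied by $n/\sqrt{\log n}$, converges in probability to a positive constant. With probability at least $1/2$, some $I\subset[-1,1]$ of length $c\ell_n$ therefore has $N_I=0$, which violates \eqref{law}.

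Now suppose that $x_n>\sqrt{\log n}$, so that $\Delta\le2\log n$ for large $n$. Let $A_n$ be the adjacency matrix of $G(n,p)$ with $p=1/(1+K^2)$, and put $\xi_{ij}:=((A_n)_{ij}-p)/\sqrt{p(1-p)}$ for all $i,j$. These entries are bounded by $K$. Let $Z$ be the number of isolated vertices. A given vertex is isolated with probability $(1-p)^{n-1}\in[e^{-\Delta},2e^{-\Delta}]$. We claim that
\[
\PP(Z\ge x_n/3)\ge n^{-C}.
\]
If $t_n\le1$, then $x_n\le\mu/\log2$ and $\mu\ge\log n$. Since $\operatorname{Var}Z\le\E Z+2p(\E Z)^2$, Chebyshev's inequality gives $Z\ge\mu/2\ge x_n/3$ with probability at least $1/2$.

If $t_n>1$, let $k:=\lceil x_n\rceil\le2\log n$. By Harris's inequality, $G(n-k,p)$ has no isolated vertex with probability at least $(1-(1-p)^{n-k-1})^{n-k}\ge e^{-C\mu}$. Hence
\[
\PP(Z=k)\ge\binom nk(1-p)^{k(n-1)}e^{-C\mu}\ge(\mu/k)^ke^{-C\mu}.
\]
Here $\mu<\log n$ and $k/\mu\le2t_n/\log2\le(1+t_n)^2$, so $(\mu/k)^k\ge n^{-4}$. This proves the claim.

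Every vector that is supported on the isolated vertices and has coordinate sum zero lies in $\ker W$. So on the event in the claim, $0$ is an eigenvalue of multiplicity at least $Z-1\ge x_n/4\ge n\ell_n/8$. The interval $I$ centered at $0$ with length $c\ell_n$, $c\le1/10$, lies in $[-1,1]$ and has $N_I\ge n|I|$. This again violates \eqref{law}. \qed

\subsection{Proof of Auxiliary Lemmas}\label{aux}

\subsubsection{Proof of Lemma \ref{stab}}

Taking imaginary parts in \eqref{qve} gives
\begin{equation}\label{impart}
\frac{\im g_k}{|g_k|^2}=\eta+(S\im g)_k\ge c_0\im m_n.
\end{equation}
So $|g_k|\le1/(c_0\im m_n)$, and averaging over $k$ yields $\im m_n\le c_0^{-1/2}$.

Suppose that $\im m_n(z)\ge\varepsilon'>0$, and let the constants depend on $c_0$ and $\varepsilon'$. Then $|g_k|\le C$ and $|z|\le2+1/\varepsilon'$. Hence $|g_k|\ge c$ by \eqref{qve} and $\im g_k\ge c$ by \eqref{impart}. We claim that $\|v\|_\infty\le C\|w\|_\infty$ whenever $(1-g^2S)v=w$. Put
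\[
u_k:=\frac{v_k}{\im g_k},\qquad \phi_k:=\frac{g_k^2}{|g_k|^2},\qquad P_{kl}:=\frac{|g_k|^2S_{kl}\im g_l}{\im g_k},\qquad \tau:=\max_k\frac{|w_k|}{\im g_k}.
\]
Then $|u_k-\phi_k(Pu)_k|\le\tau$ and $c/n\le P_{kl}\le C/n$. By \eqref{impart}, the row sums $p_k$ of $P$ are at most $1$.

For $v\ne0$, multiply $v$ by a scalar so that $\|u\|_\infty=|u_j|=1$ and $(Pu)_j\ge0$ for some $j$. Then $\sum_lP_{jl}(1-\re u_l)\le\tau$. Since $|1-u_l|^2\le2(1-\re u_l)$, we get $\|1-u\|_1\le C\sqrt\tau$. Choosing $k$ with $|1-u_k|\le C\sqrt\tau$, we obtain $|1-\phi_kp_k|\le C\sqrt\tau+\tau$. On the other hand,
\[
|1-\phi_kp_k|\ge\tfrac12|1-\phi_k|=\im g_k/|g_k|\ge c.
\]
Thus $\tau\ge c$, which proves the claim. The bound in $\|\cdot\|_1$ follows from
\[
(1-g^2S)^{-1}=1+(1-g^2S)^{-1}g^2S,\qquad \|Sv\|_\infty\le\|v\|_1.
\]
Differentiating \eqref{qve} gives $((1-g^2S)g')_k=g_k^2$, so $|g_k'|\le C$.

It follows that $\max\{\im m_n,\varepsilon'\}$ is Lipschitz on $\mathbb H$ for every $\varepsilon'>0$, with a constant depending only on $c_0$ and $\varepsilon'$. Hence $\im m_n$ is uniformly continuous, which gives the statements about $\rho_n$.

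If $\rho_n(E)\ge\varepsilon$, then $\im m_n(E+\ii\eta)\ge\varepsilon$ for $\eta\le\eta_0(c_0,\varepsilon)$, where we may take $\eta_0\le1$. Since $\eta\im m_n(E+\ii\eta)$ is nondecreasing, the bounds above apply for all $\eta\le2$ with $\varepsilon'=\varepsilon\eta_0/2$. For $\eta\ge2$ we have $|g_k|\le1/2$, and a Neumann series gives the required bounds. \qed

\subsubsection{Proof of Lemma \ref{count}}

Replacing $\nu$ by $\ell^{-1}\nu(E+\ell\,\cdot)$, we may assume $E=0$ and $\ell=1$. Let $\zeta_1,\zeta_2,\dots$ be dense in the rectangle. If the lemma fails, then for each $j\ge2$ some $\nu_j,\varrho_j,J_j$ satisfy the hypothesis with $\mathcal Z=\{\zeta_1,\dots,\zeta_j\}$ and $\delta'=1/j$, but not the conclusion.

The hypothesis at $\zeta_1$ bounds the total mass of $(1+x^2)^{-1}\nu_j$. Along a subsequence, these measures converge weakly on $\mathbb R\cup\{\infty\}$ and $\varrho_j\to\varrho$. The Poisson integrals of $\nu_j$ then converge to a nonnegative harmonic function on $\mathbb H$. It equals $\varrho$ at every $\zeta_k$, hence everywhere. By uniqueness in the Herglotz representation, $\nu_j\to\varrho\,dx$ vaguely. So $\nu_j(J_j)\to\varrho$, a contradiction. \qed

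\subsubsection{Proof of Lemma \ref{small}}

Condition on $W^{Ui}$. We may assume $\sigma q\ge1$, since otherwise the bound exceeds $1$. For $k\notin Ui$ put $h_k:=W_{ki}$ and $w_k:=\sqrt\eta\,G^{Ui}e_k$, where $e_k$ is the $k$-th basis vector. Then
\[
\im Y^U_i=\Big\|\sum_kh_kw_k\Big\|^2,\qquad \|w_k\|^2=\im G^{Ui}_{kk},\qquad \sum_k|x^*w_k|^2\le\frac{\|x\|^2}\eta\quad(x\in\mathbb C^n).
\]
Let $\lambda:=2q/(\alpha\gamma)$, and let $\Xi$ be an independent standard Gaussian vector in $\mathbb R^{2n}=\mathbb C^n$. The Gaussian Fourier transform gives
\[
\E e^{-\lambda\im Y^U_i/2}=\E_\Xi\prod_k\varphi_k,\qquad \varphi_k:=\E_h\exp\big(\ii\sqrt\lambda\re(h_k\Xi^*w_k)\big).
\]
Let $h'$ be an independent copy of $h$. Using $|\varphi_k|\le e^{-(1-|\varphi_k|^2)/2}$, we obtain
\[
\E e^{-\lambda\im Y^U_i/2}\le\E e^{-\Psi(\Xi)},\qquad
\Psi(\Xi):=\sum_k\E_{h,h'}\sin^2\Big(\frac{\sqrt\lambda}2\re\big((h_k-h_k')\Xi^*w_k\big)\Big).
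\]

We first bound the mean of $\Psi$. Suppose $\|w_k\|^2\ge\alpha$. Put $x:=\sqrt q\,h_k$ and $x':=\sqrt q\,h_k'$. Then $|x|\le1$ and $s:=\E|x|^2=qS_{ik}\le\gamma^5$. The mean of the $k$-th term of $\Psi$ is at least $\frac12\E(1-e^{-|x-x'|^2/\gamma})$. By concavity,
\[
1-e^{-u/\gamma}\ge(1-3\gamma)u\qquad\text{for }0\le u\le(1+\gamma)^2.
\]
This applies to $u=|x-x'|^2$ unless both $|x|$ and $|x'|$ exceed $\gamma$. That event contributes at most $4s^2/\gamma^4\le4\gamma s$ to $\E|x-x'|^2=2s$. So the $k$-th term has mean at least $(1-5\gamma)qS_{ik}$, and
\[
\E\Psi\ge(1-5\gamma)q(\sigma-\gamma c_0)\ge(1-6\gamma)\sigma q.
\]

Next, $\sqrt\Psi$ is an $L^2$ norm of sines. The triangle inequality therefore gives
\[
\Big|\sqrt{\Psi(\Xi)}-\sqrt{\Psi(\Xi')}\Big|^2\le\frac\lambda4\cdot\frac2n\sum_k|(\Xi-\Xi')^*w_k|^2\le\frac\lambda{2n\eta}\|\Xi-\Xi'\|^2\le\gamma^4\|\Xi-\Xi'\|^2.
\]
By the Gaussian Poincar\'e inequality, $(\E\sqrt\Psi)^2\ge\E\Psi-\gamma^4\ge(1-7\gamma)\sigma q$. Gaussian concentration then yields
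\[
\PP\big(\Psi\le(1-8\gamma)\sigma q\big)\le e^{-\sigma q/(8\gamma^2)}\le e^{-\sigma q}.
\]
Hence $\E e^{-\Psi}\le2e^{-(1-8\gamma)\sigma q}$. The lemma follows from Markov's inequality, since $\lambda c_0\alpha\gamma^2/2\le\gamma\sigma q$. \qed

\subsubsection{Proof of Lemma \ref{conc}}

We use two known inequalities for independent centered random variables $Z_k$ and $r\ge2$, both with an absolute constant $C$. If the $Z_k$ are complex and $1\le\lambda\le r$, then \cite[Theorem 4.1]{Pi} gives
\begin{equation}\label{pin}
\Big\|\sum_kZ_k\Big\|_{L^r}\le Ce^\lambda\sqrt r\Big(\sum_k\E|Z_k|^2\Big)^{1/2}+\frac{Cr}\lambda\Big\|\max_k|Z_k|\Big\|_{L^r}.
\end{equation}
If the $Z_k$ are vectors with $\|Z_k\|\le b_0$, then the moment form of Talagrand's inequality \cite[Proposition 3.1]{GLZ} gives
\begin{equation}\label{tal}
\Big(\E\Big\|\sum_kZ_k\Big\|^r\Big)^{1/r}\le C\Big(\E\Big\|\sum_kZ_k\Big\|+\sqrt r\sup_{\|u\|=1}\Big(\sum_k\E|u^*Z_k|^2\Big)^{1/2}+rb_0\Big).
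\end{equation}

Condition on $W^i$, and abbreviate $G:=G^i$, $\Gamma_k:=\Gamma^i_k$, $\omega:=\omega_i$ and $h_k:=W_{ki}$ for $k\ne i$. Thus $Y_i=h^*Gh$, $\E|h_k|^2\le1/n$ and $|h_k|\le d^{-1/2}\le\kappa/r$. For every deterministic matrix $D$,
\begin{equation}\label{var}
\E\Big|\sum_{k\ne l}\bar h_kD_{kl}h_l\Big|^2\le\frac2{n^2}\sum_{k\ne l}|D_{kl}|^2.
\end{equation}

\emph{Indices outside $A$.} Let $B:=\{k:T<\Gamma_k\le R\}$ and $B':=\{k:\Gamma_k>R\}$. If $B'$ is not empty, then $R<1/\eta\le n/2$. For $k\in B'$, let $b_k$ be the value that $h_k$ takes with probability at least $1-R/n$. Since $\E h_k=0$, the Cauchy--Schwarz inequality gives $|b_k|\le2\sqrt R/n$. Set $b_k:=0$ outside $B'$. Then $\|b\|^2\le4\omega/n$.

Let $\tilde h$ be the restriction of $h$ to $A\cup B$. We have $h=\tilde h+b$, except with probability at most $R|B'|/n\le\omega$. Moreover,
\[
|b^*Gb|\le4\omega/L,\qquad \E|b^*G\tilde h|^2+\E|\tilde h^*Gb|^2\le8\omega/L^2,\qquad \E\sum_{k\in B}|h_k|^2|G_{kk}|\le\omega.
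\]
By \eqref{var} and the Ward identity, the sum of the off-diagonal terms of $\tilde h^*G\tilde h$ with an index in $B$ has second moment at most $4\omega/L$. Markov's inequality now shows that, except with probability $C\omega$,
\[
\Big|Y_i-\sum_{k,l\in A}\bar h_kG_{kl}h_l\Big|\le\theta/4.
\]

\emph{Diagonal terms in $A$.} The sum $\sum_{k\in A}(|h_k|^2-S_{ik})G_{kk}$ has centered terms bounded by $T/d$ and variance at most $T^2/d$. By Bernstein's inequality, its modulus exceeds $\theta/4$ with probability at most $4e^{-c\theta^2d/T^2}$, where $c$ is absolute. This is at most $4e^{-r}$ for small $\kappa$.

\emph{Off-diagonal terms in $A$.} Write $\mathcal Q(D):=\sum_{k,l\in A,\,k\ne l}\bar h_kD_{kl}h_l$. We have no bound on the individual off-diagonal entries of $G$, so we decompose $G$ into scales. With $z_j:=E+2^j\ii\eta$ and $L_j:=2^jL$,
\[
G(z)=G(z_{2r})+\sum_{j=0}^{2r-1}D_j,\qquad D_j:=G(z_j)-G(z_{j+1})=-2^j\ii\eta\,G(z_j)G(z_{j+1}).
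\]
By \eqref{var} and the Ward identity, $\E|\mathcal Q(G(z_{2r}))|^2\le2T4^{-r}$. So this term exceeds $\theta/4$ in modulus with probability at most $Ce^{-r}$.

Fix $j<2r$. If $A_1$ is a uniformly random subset of $A$ and $A_2:=A\setminus A_1$, then $\mathcal Q(D_j)$ is four times the average of $\sum_{k\in A_1,\,l\in A_2}\bar h_k(D_j)_{kl}h_l$. It therefore suffices to bound this bilinear form for fixed $A_1$. Let $D$ be the $A_1\times A_2$ block of $D_j/T$. By the Ward identity and the definition of $A$, we have $|D_{kl}|\le1$ and $\|D\|\le n/L_j$, and every row and column of $D$ has squared norm at most $n/L_j$.

Put $w_k:=\sum_{l\in A_2}D_{kl}h_l$. The vector $w$ is independent of $(h_k)_{k\in A_1}$. In the rest of the proof $C$ is absolute. By \eqref{tal},
\[
(\E\|w\|^r)^{1/r}\le C\sqrt{n/L_j}\,\big(1+\sqrt{r/L_j}+\kappa\big)\le C\sqrt{n/L_j}.
\]
Take $\lambda:=1+j/4\le r$ and $\varsigma_j:=e^\lambda\sqrt{r/L_j}$. Then \eqref{pin} gives $\|w_k\|_{L^r}\le C(\varsigma_j+\kappa/\lambda)$. Also, since $r\ge4$,
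\[
\Big(\sum_k\E|h_k|^r\Big)^{1/r}\le(\kappa/r)^{1-2/r}\le3\sqrt\kappa/r.
\]
Apply \eqref{pin} again, conditionally on $w$, and bound the $r$-th power of the maximum by the sum of the $r$-th powers. Taking the $L^r$ norm in $w$, we get
\[
\Big\|\sum_{k\in A_1}\bar h_kw_k\Big\|_{L^r}\le C\varsigma_j+\frac{C\sqrt\kappa}\lambda\Big(\varsigma_j+\frac\kappa\lambda\Big)\le C\sqrt\kappa\Big(e^{j/4}2^{-j/2}+\frac1{(1+j)^2}\Big).
\]
The right side is summable in $j$, so $\|\sum_j\mathcal Q(D_j)\|_{L^r}\le CT\sqrt\kappa$. For small $\kappa$, Markov's inequality shows that $|\sum_j\mathcal Q(D_j)|>\theta/4$ with probability at most $e^{-r}$. Combining the four estimates proves the lemma. \qed

\section{Applications: Sparse Matrices}

\subsection{Sparse General Wigner-type Matrices}

Let $(\xi_{ij})$ be a general Wigner-type matrix with entries bounded by $K$. Let $\delta_{ij}=\delta_{ji}$, $i\le j$, be independent Bernoulli variables with mean $p\in(0,1]$, independent of $(\xi_{ij})$. Put
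\[
W_n:=\frac{(\delta_{ij}\xi_{ij})}{\sqrt{np}},\qquad \Delta:=\frac p{K^2}\min_i\sum_js_{ij}.
\]

\begin{cor}
With this value of $\Delta$, Theorems \ref{main} and \ref{deloc} hold for $W_n$. Theorem \ref{lower} holds as well if $\Delta\ge\Delta_0$ and $np\le e^{\Delta/2}$.
\end{cor}

\begin{proof}
The entries $\delta_{ij}\xi_{ij}/\sqrt p$ have the same variance profile and are bounded by $K/\sqrt p$. Each vanishes with probability at least $1-p$, which gives \eqref{atom}.
\end{proof}

For bounded $K$ and $np\ge C\log n$, this replaces the interval length $\log n/(np)$ of \cite{DZ} by $\sqrt{\log n}/n$, and the eigenvector bound $\sqrt{\log n/(np)}$ by $\sqrt{\log n/n}$.

\subsection{Sparse Stochastic Block Models}

Let $A_n$ be the adjacency matrix of an SBM with classes $V_1,\dots,V_Q$ and edge probabilities $c_0p\le p_{kl}\le p\le1/2$. The number $Q$ and the class sizes are arbitrary. For $i\in V_k$ and $j\in V_l$, including $i=j$, put $P_{ij}:=p_{kl}$. Define
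\[
s_{ij}:=\frac{P_{ij}(1-P_{ij})}p,\qquad \Delta:=\min_i\sum_jP_{ij}(1-P_{ij}).
\]
Thus $\Delta$ is the smallest expected degree, up to an error $O(np^2+p)$. Let $\rho_n$ be the density associated with $(s_{ij})$, and let $N_I$ count the eigenvalues of $A_n/\sqrt{np}$ in $I$.

\begin{cor}
For any $\varepsilon,\delta,C_1>0$ there are constants $C_2$ and $\Delta_0$ such that, with probability at least $1-n^{-C_1}$, the following holds for all $\varepsilon$-bulk intervals $I$.
\begin{enumerate}
\item[(i)] If $|I|\ge C_2(\ell_n+Q/n)$, then $|N_I-n\int_I\rho_n|\le\delta n|I|$.
\item[(ii)] If $\Delta\ge\Delta_0$ and $|I|\ge C_2(\log n+Q)/n$, then $N_I\ge n\int_I\rho_n-\delta n|I|$.
\end{enumerate}
\end{cor}

\begin{proof}
The matrix $(A_n-P)/\sqrt p$ is of general Wigner type, with $c_0/2\le s_{ij}\le1$ and $K=p^{-1/2}$. Condition \eqref{atom} holds for large $\Delta$, because $np\le2\Delta/c_0\le e^{\Delta/2}$. Since $P$ has rank at most $Q$, adding it back changes each $N_I$ by at most $2Q$, which is at most $\delta n|I|/2$ for large $C_2$. Now apply Theorems \ref{main} and \ref{lower} with $\delta/2$ and $C_1+1$.
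\end{proof}

\begin{remark}
Take $Q=1$ and $\delta<\varepsilon$ in part (ii). We find that for every sufficiently large constant $D$, with probability at least $1-n^{-C_1}$, the rescaled spectrum of $G(n,D/n)$ has no gap longer than $C_2\log n/n$ in the $\varepsilon$-bulk.
\end{remark}

\end{document}
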